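\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\title[Non-elementary groups of plane polynomial automorphisms]{Stationary measures and bounded orbits for non-elementary groups of plane polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a discrete probability measure on the group of polynomial automorphisms of $\C^2$, generating a non-elementary group. Under a sharp moment condition, we show that unbounded random orbits escape at a doubly exponential rate and that stationary measures have compact support. With Roda's theorem, this gives stiffness for all such $\mu$ that are finitely supported and non-dissipative. These results remove the purely loxodromic assumption from the work of Nerri\`ere. Without that assumption, random Green functions still exist over $\overline{\mathbb Q}$, but may vanish identically over $\C$. We also prove that a non-elementary group preserves no bounded open set, which answers a question of Cantat and Dujardin.
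\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Denote by $G$ the group of polynomial automorphisms of $\C^2$. Let $\mu$ be a probability measure on $G$ carried by a finite or countable set. We write $\Sigma_\mu$ for its set of atoms and $\Gamma_\mu$ for the group they generate. The space $\Omega:=\Sigma_\mu^{\mathbb N}$ carries the probability $\Prob:=\mu^{\mathbb N}$, with expectation $\Exp$, and for $\omega=(f_n)_{n\ge0}$ we put
$$f^n_\omega:=f_{n-1}\cdots f_0 .$$

\subsection{Stationary measures}
A Borel probability measure $\nu$ on $\C^2$ is \textbf{$\mu$-stationary} if $\sum_f\mu(f)f_*\nu=\nu$. An element of $G$ is \textbf{loxodromic} if it is conjugate to a product of H\'enon maps. A subgroup of $G$ is \textbf{non-elementary} if two of its loxodromic elements generate a free group of rank two, and \textbf{purely loxodromic} if all its non-trivial elements are loxodromic. We apply these words to $\mu$ when they apply to $\Gamma_\mu$.

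Nerri\`ere \cite[Theorem 1.1]{Ne} proved that stationary measures have compact support when $\mu$ is finitely supported, non-elementary and purely loxodromic. He left open the case of groups with elliptic elements, and predicted that finiteness of the support could be replaced by a moment condition. Our first theorem settles both points. We use the Hermitian norm on $\C^2$ and set
$$\|f\|:=\max_{\|q\|\le1}\|f(q)\|,\qquad \Lambda(f):=\log\big(\deg f+\log(3+\|f\|+\|f^{-1}\|)\big).$$
We say that $\mu$ has a \textbf{finite moment} if $\sum_f\mu(f)\Lambda(f)<\infty$. Thus the degree enters through one logarithm, and the coefficients through two.

\begin{thm}\label{thm:compact}
Let $\mu$ be a non-elementary measure on $G$ with a finite moment. There is a ball of $\C^2$ which contains the support of every $\mu$-stationary measure.
\end{thm}

The moment condition is sharp: the conclusion may fail if one only assumes $\mu(\Lambda>t)=O(1/t)$. See Proposition \ref{prop:sharp}.

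A finitely supported $\mu$ is \textbf{non-dissipative} if $\sum_f\mu(f)\log|\mathrm{Jac}(f)|\ge0$. A stationary measure is \textbf{hyperbolic} if its Lyapunov exponents satisfy $\lambda^+>0>\lambda^-$. The next statement was known for purely loxodromic measures \cite[Theorems 1.2 and 1.3]{Ne}, and Dujardin \cite[Section 1.2]{Du} suggested that it should hold in general.

\begin{thm}\label{thm:stiff}
Let $\mu$ be a finitely supported, non-elementary and non-dissipative measure on $G$. Then every $\mu$-stationary measure $\nu$ is $\Gamma_\mu$-invariant. If $\nu$ is ergodic and hyperbolic, then one of the following holds.
\begin{enumerate}
\item $\nu$ has finite support.
\item The stable and unstable conditional measures of $\nu$ are absolutely continuous measures on real curves, and are jointly integrable.
\end{enumerate}
\end{thm}

This reduces the classification to invariant measures. The simplest way to obtain a non-atomic one would be a common Siegel ball. Cantat and Dujardin asked whether two automorphisms generating a non-elementary group can be simultaneously conjugate into $\mathrm{SU}_2$ near a common fixed point (\cite[Question 1.14]{CD2}, see also \cite[Section 1.1]{Ne}). We show that they cannot. For a subgroup $\Gamma$ of $G$, let $K_\Gamma$ be the set of points whose $\Gamma$-orbit is bounded.

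\begin{thm}\label{thm:interior}
If $\Gamma$ is a non-elementary subgroup of $G$, then $K_\Gamma$ has empty interior.
\end{thm}

\begin{cor}\label{cor:siegel}
Let $\Gamma$ be a non-elementary subgroup of $G$.
\begin{enumerate}
\item If $\Gamma$ fixes a point, no local biholomorphism at this point conjugates $\Gamma$ into $\mathrm U_2$.
\item The polynomial hull of a compact $\Gamma$-invariant set has empty interior. In particular, in Theorem \ref{thm:stiff}, the support of $\nu$ is nowhere dense and does not disconnect $\C^2$.
\end{enumerate}
\end{cor}

The best possible statement would be that, in Theorem \ref{thm:stiff}, every stationary measure is atomic; this is \cite[Question 1.4]{Ne}. We do not prove it. Case (2) remains to be excluded, as do non-atomic invariant measures with a zero exponent.

\subsection{Escape to infinity and Green functions}
Theorem \ref{thm:compact} comes from a description of individual random orbits. If $\mu$ is non-elementary with a finite moment, the limit
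$$\ell:=\lim_{n\to\infty}\frac1n\log\deg(f^n_\omega)$$
is almost surely a positive constant (see \cite{MT2}, or Proposition \ref{prop:walk}).

\begin{thm}\label{thm:escape}
Let $\mu$ be a non-elementary measure on $G$ with a finite moment, and let $q\in\C^2$. Almost surely, either the orbit $(f^n_\omega(q))_{n\ge0}$ is bounded, or
$$\lim_{n\to\infty}\frac1n\log\log\|f^n_\omega(q)\|=\ell .$$
The probability of the second alternative tends to $1$ as $\|q\|\to\infty$.
\end{thm}

A finer question is the convergence of
$$G_{n,\omega}:=\frac1{\deg(f^n_\omega)}\log^+\|f^n_\omega(\cdot)\| .$$
In the purely loxodromic case, the limit exists and is non-trivial \cite[Theorems 1.6 and 1.7]{Ne}. In general the answer depends on the arithmetic of the coefficients. We denote by $L_\infty$ the line at infinity in $\mathbb P^2$.

\begin{thm}\label{thm:green}
Let $\mu$ be a finitely supported non-elementary measure whose atoms have algebraic coefficients. For almost all $\omega$ and $\omega'$, the following hold.
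\begin{enumerate}
\item $G_{n,\omega}$ converges locally uniformly to a continuous plurisubharmonic function $G_\omega$.
\item There is $p(\omega)\in L_\infty$ such that $G_\omega$ tends to $+\infty$ at each point of $L_\infty\setminus\{p(\omega)\}$.
\item $G_\omega+G_{\omega'}$ is an exhaustion of $\C^2$, and $G_\omega\ne G_{\omega'}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:liouville}
There is a non-elementary measure $\mu$ with two atoms, both of Jacobian $1$, such that almost surely $G_{n,\omega}\to0$ locally uniformly on $\C^2$.
\end{thm}

So Theorems \ref{thm:compact} and \ref{thm:stiff} hold in situations where the Green functions used in \cite{Ne} are identically zero.

\subsection{Ingredients of the proofs}
When $\Gamma_\mu$ has elliptic elements, the image of $L_\infty$ under one random product can be arbitrarily close to the indeterminacy point of the next one, so there is no uniform filtration. We compare two independent products instead. An elementary inequality (Proposition \ref{prop:two}) shows that two automorphisms which separate early in the Bass-Serre tree cannot both expand a remote point much less than their degrees predict. Hence $\log\log\|q\|$ has positive drift near infinity, and Theorems \ref{thm:escape} and \ref{thm:compact} follow. Stable manifolds are unbounded, so the same estimate forces them to depend on $\omega$. This is the input required by Roda's theorem \cite{Ro}, which is used only for Theorem \ref{thm:stiff}.

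For Theorem \ref{thm:interior}, an invariant bounded domain carries an action of a compact group with Lie algebra $\mathfrak{su}_2$. We find a boundary point with zero Lyapunov exponents, and then two non-commuting elements which are close to the identity on a whole ball around this point. Their iterated commutators approximate the vector fields of $\mathfrak{su}_2$ so well that these fields extend across the boundary. This contradicts the maximality of the domain.

\subsection{Related results}
The closest work is \cite{Ne}; the case of ping-pong groups is due to Quintero Santander \cite{QS}. The route from random stable manifolds to stiffness is that of Brown--Rodriguez Hertz \cite{BRH}, Cantat--Dujardin \cite{CD1}, Roda \cite{Ro} and Nerri\`ere. Stationary measures on Markov surfaces are classified in \cite{CDMB}, random birational maps are studied in \cite{Ne2}, and Dujardin \cite{Du} applies these methods to automorphisms sharing an equilibrium measure.

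Several of our tools have a history. Drift functions are classical for Markov chains and were brought to homogeneous dynamics by Eskin and Margulis \cite{EM}. Proposition \ref{prop:two} is an analytic counterpart of the tree structure of valuations at infinity of Favre and Jonsson \cite{FJ}. Lemma \ref{lem:tame} is a quantitative form of the filtration argument of \cite[Section 3]{Ne}. The use of the pigeonhole principle, under subexponential growth of derivatives, to produce elements close to the identity appears in \cite{HKR}. The convergence of iterated commutators is due to Ghys \cite{Gh}, and Rebelo and Roeder \cite{RR} used it to study Fatou components on Markov surfaces. Our choice of commutators at controlled scales is inspired by the Solovay--Kitaev algorithm \cite{DN}.

\subsection{Organization of the paper}
Section \ref{sec:tree} collects what we need about the Bass-Serre tree. Theorems \ref{thm:escape} and \ref{thm:compact} are proved in Section \ref{sec:escape}, Theorems \ref{thm:green} and \ref{thm:liouville} in Section \ref{sec:green}, and Theorem \ref{thm:stiff} in Section \ref{sec:stiff}. Section \ref{sec:domains}, which can be read on its own, proves Theorem \ref{thm:interior}.

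\section{Random walk on the Bass-Serre tree}\label{sec:tree}

In this section we recall how degrees are read on the Bass-Serre tree, and we deduce that two independent random products have bounded cancellation.

\subsection{The tree and the degree}
Let $A$ be the affine group and let $E$ be the group of \textbf{elementary} maps $(x,y)\mapsto(\alpha x+P(y),\beta y+\delta)$. By Jung's theorem, $G$ is the amalgamated product of $A$ and $E$ over $A\cap E$. Every $g\in G$ therefore has a \textbf{reduced decomposition}
\begin{equation}\label{eq:reduced}
g=a_me_ma_{m-1}\cdots a_1e_1a_0,
\end{equation}
with $e_j\in E\setminus A$, $a_j\in A$, and $a_j\notin E$ for $0<j<m$. By \cite[Theorem 2.1]{FM}, $\deg g=\prod_j\deg e_j$. In particular $\deg g^{-1}=\deg g$.

Let $\mathcal T$ be the Bass-Serre tree, with vertex set $G/A\sqcup G/E$, and let $o$ be the vertex $A$. For $g$ as in \eqref{eq:reduced} we have $d_{\mathcal T}(o,go)=2m$, so
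\begin{equation}\label{eq:degdist}
d_{\mathcal T}(o,go)\le 2\log_2\deg g.
\end{equation}
Set $\rho(go,ho):=\log\deg(g^{-1}h)$. The product formula for the degree says that $\rho$ is additive along geodesics: if $x,y,z\in Go$ and $y\in[x,z]$, then $\rho(x,z)=\rho(x,y)+\rho(y,z)$.

Loxodromic elements are those which fix no vertex; each of them translates along an axis. We use the following results of Lamy \cite{La}. Two distinct axes have no common end. The stabilizer of an axis contains no free group of rank two. Every non-elementary group contains a purely loxodromic free group of rank two.

\subsection{Random walks}
We apply the following theorem \cite[Theorems 1.1 and 1.2]{MT1}.

\begin{thm}[Maher--Tiozzo]\label{thm:MT}
Let a countable group act by isometries on a separable, geodesic, Gromov hyperbolic space. Consider a law with finite first moment, whose support generates a semigroup containing two loxodromic isometries with no common fixed point at infinity. Then the right random walk converges almost surely to a boundary point, whose distribution has no atom, and its distance to the base point grows linearly with a positive deterministic speed.
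\end{thm}

For $g,h\in G$, define
$$\langle g,h\rangle:=\log\frac{\deg(g)\deg(h)}{\deg(hg^{-1})}.$$

\begin{prop}\label{prop:walk}
Let $\mu$ be non-elementary with a finite moment, and put $x_n:=(f^n_\omega)^{-1}o$.
\begin{enumerate}
\item There is $\tau>0$ such that $d_{\mathcal T}(o,x_n)/n\to\tau$ almost surely.
\item There is $\ell>0$ such that $\frac1n\log\deg(f^n_\omega)\to\ell$ almost surely and in $L^1$.
\item For $\Prob\otimes\Prob$-almost every $(\omega,\omega')$, the sequence $\langle f^n_\omega,f^n_{\omega'}\rangle$ is eventually constant.
\end{enumerate}
\end{prop}

\begin{proof}
The sequence $x_n$ is the right random walk for the reflected law of $\mu$, on the countable subtree spanned by $\Gamma_\mu o$. It has finite first moment by \eqref{eq:degdist}.

Let us check the hypothesis on the semigroup generated by $\Sigma_\mu^{-1}$. It contains a loxodromic element $f$: otherwise any finitely many generators would fix a common vertex \cite[I.6.5]{Se}, and $\Gamma_\mu$ would have no loxodromic element. Some $s\in\Sigma_\mu^{-1}$ does not preserve the axis of $f$, so it sends the attracting end $f^+$ to a point which is not an end of this axis. For large $n$, the element $sf^n$ is then loxodromic, with attracting end close to $s(f^+)$. Its axis differs from that of $f$, so they have no common end.

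Theorem \ref{thm:MT} now gives (1). Kingman's theorem and \eqref{eq:degdist} give (2). For (3), the limits $\xi,\xi'$ of two independent walks $x_n,x'_n$ are almost surely distinct. Choose vertices $y\in[o,\xi)$ and $y'\in[o,\xi')$ in $Go$, beyond the point where the two rays separate. For large $n$, we have $y\in[o,x_n]$ and $y'\in[o,x_n']$, and $[x_n,x_n']$ passes through $y$ and then $y'$. By additivity,
$$\langle f^n_\omega,f^n_{\omega'}\rangle=\rho(o,x_n)+\rho(o,x'_n)-\rho(x_n,x'_n)=\rho(o,y)+\rho(o,y')-\rho(y,y').\qedhere$$
\end{proof}

\section{Escape to infinity}\label{sec:escape}

We first prove a deterministic inequality for pairs of automorphisms. We turn it into a drift estimate, from which Theorems \ref{thm:escape} and \ref{thm:compact} follow. The section ends with the sharpness of the moment condition.

\subsection{An inequality for two automorphisms}

\begin{prop}\label{prop:two}
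For all $g,h\in G$ there is a constant $C$ such that, for every $q\in\C^2$,
$$\deg(hg^{-1})\log^+\|q\|\le\deg(h)\log^+\|g(q)\|+\deg(g)\log^+\|h(q)\|+C.$$
\end{prop}

\begin{proof}
Put $\phi:=hg^{-1}$ and $D:=\deg\phi=\deg\phi^{-1}$. For a generic pair of linear forms $\sigma,\sigma'$, the polynomial $\sigma'\circ\phi$ has degree $D$ on $\ker\sigma$, and $\sigma\circ\phi^{-1}$ has degree $D$ on $\ker\sigma'$. Set $s:=\sigma\circ g$ and $t:=\sigma'\circ h$. Complete $\sigma$ to a basis of linear forms, and let $(s,u)$ be the components of $g$ in this basis. Then $\C[x,y]=\C[s,u]$ and
$$t=cu^D+\sum_{j<D}t_j(s)u^j,\qquad c\in\C^*.$$
Hence $\C[x,y]$ is a free module of rank $D$ over $\C[s,t]$.

Let $P$ be one of the coordinates $x,y$, and let $T^D+\sum_{j=1}^Dc_j(s,t)T^{D-j}$ be the characteristic polynomial of multiplication by $P$. Its roots at a point $(s,t)\in\C^2$ are the values of $P$ on the fiber above this point. Fix $s$ and let $t\to\infty$. On the fiber, $u=O(|t|^{1/D})$. Since $P$ has degree at most $\deg g$ in $(s,u)$, the roots are $O(|t|^{\deg(g)/D})$. Therefore $\deg_tc_j\le j\deg(g)/D$. Exchanging $g$ and $h$ gives $\deg_sc_j\le j\deg(h)/D$. The roots are bounded by $2\max_j|c_j|^{1/j}$, so
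$$|P|^D\le C\max(1,|s|)^{\deg h}\max(1,|t|)^{\deg g}$$
on $\C^2$. Taking logarithms gives the result.
\end{proof}

\subsection{The drift}
From now on $\mu$ is non-elementary with a finite moment. Define
$$V(q):=\log\log(3+\|q\|)>0.$$
The maximum principle on lines gives $\|f(q)\|\le\|f\|\max(1,\|q\|)^{\deg f}$. Applying this to $f$ and $f^{-1}$, we get
\begin{equation}\label{eq:lip}
|V(f(q))-V(q)|\le\Lambda(f)\qquad(f\in G,\ q\in\C^2).
\end{equation}

\begin{prop}\label{prop:drift}
For every $\epsilon>0$ there exist $m\ge1$ and $R>0$ such that
$$\big|\Exp[V(f^m_\omega(q))]-V(q)-m\ell\big|\le\epsilon m\qquad\text{whenever }V(q)\ge R.$$
\end{prop}

\begin{proof}
Consider the defect $\delta(g,q):=\log\deg g-V(g(q))+V(q)$. For fixed $g$ we have $\liminf_{q\to\infty}\delta(g,q)\ge0$. Dividing Proposition \ref{prop:two} by $\deg(g)\deg(h)\log(3+\|q\|)$, we find
$$\exp(-\langle g,h\rangle)\le\exp(-\delta(g,q))+\exp(-\delta(h,q))+o(1)$$
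as $q\to\infty$. Thus, for all $g,h\in G$,
$$\limsup_{q\to\infty}\,\min\big(\delta(g,q),\delta(h,q)\big)\le\langle g,h\rangle+\log2 .$$
Take for $g$ and $h$ two independent products of length $m$. Independence and Fatou's lemma give
$$\limsup_{q\to\infty}\Prob\Big(\delta(f^m_\omega,q)>\frac{\epsilon m}2\Big)^2\le\Prob\otimes\Prob\Big(\langle f^m_\omega,f^m_{\omega'}\rangle+\log2\ge\frac{\epsilon m}2\Big).$$
The right-hand side tends to $0$ as $m\to\infty$, by Proposition \ref{prop:walk}.(3).

Let $\Lambda_m:=\sum_{i<m}\Lambda(f_i)$. By \eqref{eq:lip}, $|\delta(f^m_\omega,q)|\le2\Lambda_m$, and the variables $\Lambda_m/m$ are uniformly integrable. It follows that
$$0\le\liminf_{q\to\infty}\Exp[\delta(f^m_\omega,q)]\le\limsup_{q\to\infty}\Exp[\delta(f^m_\omega,q)]\le\frac{\epsilon m}2+o(m).$$
Since $\Exp[\log\deg f^m_\omega]=m\ell+o(m)$, it suffices to choose $m$ large, and then $R$ large.
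\end{proof}

\subsection{Stationary measures have compact support}

\begin{proof}[Proof of Theorem \ref{thm:escape}]
Fix $0<\epsilon<\ell/5$, and take $m,R$ from Proposition \ref{prop:drift}. Put
$$q_k:=f^{km}_\omega(q),\qquad\Delta_k:=V(q_{k+1})-V(q_k),\qquad Y_k:=\sum_{km\le i<(k+1)m}\Lambda(f_i).$$
The $Y_k$ are independent, identically distributed and integrable, and $|\Delta_k|\le Y_k$. Choose $T$ with $\Exp[Y_0\mathbf 1_{Y_0>T}]\le\epsilon m$, and set $\Delta'_k:=\Delta_k\mathbf 1_{Y_k\le T}$. Let $\mathcal F_k$ be generated by $f_0,\dots,f_{km-1}$. The martingale
$$M_k:=\sum_{j<k}\big(\Delta'_j-\Exp[\Delta'_j\mid\mathcal F_j]\big)$$
has increments bounded by $2T$. Let $\eta>0$. By Azuma's inequality and the law of large numbers, there is $C$, independent of $q$, such that with probability at least $1-\eta$,
$$|M_k|\le\epsilon mk+C\quad\text{and}\quad\sum_{j<k}Y_j\mathbf 1_{Y_j>T}\le2\epsilon mk+C\qquad\text{for all }k.$$
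When $V(q_j)\ge R$, we have $|\Exp[\Delta'_j\mid\mathcal F_j]-m\ell|\le2\epsilon m$. So, on the above event,
\begin{equation}\label{eq:linear}
|V(q_k)-V(q)-km\ell|\le5\epsilon mk+2C
\end{equation}
provided $V(q_j)\ge R$ for all $j<k$. If $V(q)\ge R+2C$, then \eqref{eq:linear} implies $V(q_k)\ge R$, and by induction it holds for every $k$. Between the times $km$ and $(k+1)m$, the value of $V$ changes by at most $Y_k$, which is almost surely $o(k)$. We have shown that the probability of the event
$$\mathcal E_\epsilon:=\Big\{\limsup_{n\to\infty}\Big|\frac{V(f^n_\omega(q))}n-\ell\Big|\le5\epsilon\Big\}$$
tends to $1$ as $q\to\infty$.

Now let $q$ be arbitrary. An unbounded orbit leaves every ball. The strong Markov property at the exit time of a large ball shows that, almost surely, either the orbit is bounded or $\mathcal E_\epsilon$ occurs. Letting $\epsilon\to0$ along a sequence gives the dichotomy. The last assertion follows because orbits in $\mathcal E_\epsilon$ are unbounded.
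\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Choose a closed ball outside which every point tends to infinity with probability at least $1/2$. If $\nu$ is stationary, the skew product
$$F(\omega,q):=\big((f_{n+1})_{n\ge0},f_0(q)\big)$$
preserves $\Prob\otimes\nu$. By Poincar\'e recurrence, the set of $(\omega,q)$ such that $f^n_\omega(q)\to\infty$ has measure zero. Hence $\nu$ is carried by the ball.
\end{proof}

\subsection{Sharpness of the moment condition}

\begin{prop}\label{prop:sharp}
There is a non-elementary measure $\mu$ with $\mu(\Lambda>t)=O(1/t)$ which has a stationary measure with unbounded support.
\end{prop}

\begin{proof}
Let $\mu_0$ be a finitely supported non-elementary measure having a non-trivial translation as an atom, and let $C_0$ be the maximum of $\Lambda$ on its support. Let $s_k$ be the homothety of ratio $\exp(-\exp k)$, so that $\Lambda(s_k)=k+O(1)$. For an integer $k_0\ge4(C_0+1)$, put
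$$\mu:=\frac12\mu_0+\frac12\sum_{k\ge k_0}\frac{k_0}{k(k+1)}\delta_{s_k}.$$
The maps $s_k$ never increase $V$, and $V(s_k(q))<1$ when $k\ge V(q)$. If $t:=V(q)\ge k_0$, the expected change of $V$ in one step is therefore at most
$$C_0-\frac{k_0(t-1)}{2(t+1)}\le-1.$$
It is at most $C_0$ everywhere. Consequently
$$0\le\Exp[V(f^n_\omega(0))]\le V(0)-n+(C_0+1)\sum_{j<n}\Prob\big(V(f^j_\omega(0))\le k_0\big).$$
So any vague cluster value $\nu$ of $\frac1n\sum_{j<n}\mu^{*j}*\delta_0$ is non-zero. The operator $\varphi\mapsto\sum_f\mu(f)\varphi\circ f$ preserves the continuous functions vanishing at infinity, hence $\nu$ is stationary after normalization. Its support is mapped into itself by a translation, so it is unbounded.
\end{proof}

\section{Green functions}\label{sec:green}

We control $G_{n,\omega}$ in terms of the size of the factors of a reduced decomposition. Liouville's inequality bounds this size over $\overline{\mathbb Q}$, and a Baire argument gives the counterexample over $\C$.

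\subsection{Filtration}
For $M\ge1$, an element $f\in A\cup E$ is \textbf{$M$-bounded} if all non-zero coefficients of $f$ and $f^{-1}$ have modulus in $[\exp(-M),\exp M]$. For $g\in G$, write $\Phi_g:=(\deg g)^{-1}\log^+\|g(\cdot)\|$.

\begin{lem}\label{lem:tame}
Let $g$ be as in \eqref{eq:reduced}, with $M$-bounded factors of degree at most $d$, and put $g_k:=e_ka_{k-1}\cdots e_1a_0$. For $1\le k\le m$ and $z\in\C^2$,
$$|\Phi_g(z)-\Phi_{g_k}(z)|\le C\,2^{-k}(M+\log^+\|z\|),$$
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
All constants below depend only on $d$. Put $d_j:=\deg e_j$, $N_0:=\log^+\|z\|$ and $N_j:=\log^+\|g_j(z)\|$. The affine factors change $\log^+\|\cdot\|$ by at most $CM$, and
\begin{equation}\label{eq:upper}
N_{j+1}\le d_{j+1}N_j+CM.
\end{equation}
We claim that there are $C_1>C_2$ such that, if $1\le j<m$ and $N_j\ge C_1M$, then
\begin{equation}\label{eq:dichotomy}
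N_{j+1}\ge d_{j+1}N_j-C_2M\qquad\text{or}\qquad N_{j-1}\ge d_jN_j-C_2M.
\end{equation}
Indeed, write $w=g_j(z)=(x,y)$ and $a_j(w)=(x',y')$. Since $a_j\notin E$, the coefficient of $x$ in $y'$ is non-zero. So one of $|y'|$, $|y|$ is at least $\exp(-CM)\|w\|$. In the first case, for $C_1$ large, the monomial of degree $d_{j+1}$ dominates the first component of $e_{j+1}(x',y')$, which gives the first inequality. In the second case the same argument for $e_j^{-1}(x,y)$ gives the second.

Suppose that $N_k>\max(N_0,C_1M)$, and let $j\le k$ be the first index with this property. Then $N_{j-1}<N_j$, so the second inequality in \eqref{eq:dichotomy} fails. If $j<m$, the first one holds and $N_{j+1}>N_j$. By induction, $|N_{i+1}-d_{i+1}N_i|\le CM$ for all $k\le i<m$. Dividing by $d_1\cdots d_{i+1}\ge2^{i+1}$ and summing, we get $|\Phi_g(z)-\Phi_{g_k}(z)|\le CM2^{-k}$.

Otherwise $\Phi_{g_k}(z)\le2^{-k}\max(N_0,C_1M)$, and \eqref{eq:upper} gives $0\le\Phi_g(z)\le\Phi_{g_k}(z)+CM2^{-k}$.
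\end{proof}

\subsection{Algebraic coefficients}

\begin{proof}[Proof of Theorem \ref{thm:green}]
By Jung's theorem over $\overline{\mathbb Q}$, each atom of $\mu$ is a word in a finite symmetric set of letters $\mathcal L\subset A\cup E$ defined over a number field. Let $d$ be the largest degree of a letter. By induction on $k$, the coefficients of a product of $k$ letters have a common denominator at most $\exp(C^k)$, and all their Galois conjugates have modulus at most $\exp(C^k)$. A non-zero algebraic integer has norm at least $1$ in absolute value. Hence, after increasing $C$, a product of $k$ letters which lies in $A\cup E$ is $C^k$-bounded.

We reduce the word $f^n_\omega$ letter by letter. Each new letter is added on the left as a new block, and the two leftmost blocks are merged as long as their products lie both in $A$ or both in $E$. At most two mergers occur for each letter. This gives a reduced decomposition \eqref{eq:reduced} of $f^n_\omega$, whose factors have degree at most $d$ and are products of consecutive letters. It has $m_n\sim\tau n/2$ elementary factors. The decompositions of $f^n_\omega$ and $f^{n+1}_\omega$ have the same initial segment $g_k$ for some $k=m_n-O(1)$.

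Each block moves $o$ by at most $2$. So if a block contains the subword $f_{j-1}\cdots f_i$, with $i$ minimal and $j$ maximal, then $d_{\mathcal T}(x_i,x_j)=O(1)$. By Proposition \ref{prop:walk}.(1), almost surely $d_{\mathcal T}(o,x_i)=\tau i+o(n)$ uniformly for $i\le n$. Thus all blocks have length $o(n)$, and all factors are $\exp(o(n))$-bounded. We apply Lemma \ref{lem:tame} to $f^n_\omega$ and $f^{n+1}_\omega$, and sum over $n$. The sequence $G_{n,\omega}$ converges to a function $G_\omega$, and there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:speed}
|G_\omega(z)-G_{n,\omega}(z)|\le2^{-cn}(1+\log^+\|z\|)\qquad(z\in\C^2).
\end{equation}
This proves (1).

For large $n$, the map $f^n_\omega$ has a single indeterminacy point on $L_\infty$, and $G_{n,\omega}=\log\|z\|+O(1)$ near every other point of $L_\infty$. So (2) follows from \eqref{eq:speed}.

By Propositions \ref{prop:two} and \ref{prop:walk}.(3), there is $\kappa>0$ such that $G_{n,\omega}+G_{n,\omega'}\ge\kappa\log^+\|z\|-C_n$ for all large $n$. With \eqref{eq:speed}, this gives $G_\omega+G_{\omega'}\ge\frac\kappa2\log^+\|z\|-C$. On the other hand, $G_{n,\omega}(z)\sim(\deg f^n_\omega)^{-2}\log\|z\|$ at infinity along the preimage of a generic line under $f^n_\omega$. Hence $\liminf_{z\to\infty}G_\omega(z)/\log\|z\|=0$, and $G_\omega\ne G_{\omega'}$.
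\end{proof}

\subsection{A Liouville example}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Let $e(x,y):=(x+y^2,y)$, let $r_\theta\in\mathrm{SO}_2(\mathbb R)$ be the rotation of angle $2\pi\theta$, and put $\mu_\theta:=\frac12(\delta_e+\delta_{r_\theta})$. We view $\omega$ as a sequence of symbols $e$ and $r$, independent of $\theta$. Let $k_n$ be the number of maximal runs of $e$ among its first $n$ symbols, and let $i_j$ be the length of its $j$-th run of $e$.

If $\theta$ is irrational, all non-trivial powers of $r_\theta$ lie in $A\setminus E$, and those of $e$ lie in $E\setminus A$. So $e$ and $r_\theta$ generate a free group, which is non-elementary since $r_\theta e$ and $r_\theta^2e$ are loxodromic. Moreover $\deg f^n_\omega=2^{k_n}$. For every $\theta$, the map $r_\theta$ is unitary and
\begin{equation}\label{eq:run}
\log^+\|e^i(z)\|\le2\log^+\|z\|+\log(1+i).
\end{equation}
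Consider
$$\Psi_n(\omega,\theta):=2^{-k_n}\max_{\|z\|\le n}\log^+\|f^n_\omega(z)\|,$$
which is continuous in $\theta$. Suppose that $\theta$ is rational with denominator $b$. Deleting the runs of $r$ of length $b$ does not change the product. Almost surely, for large $n$, it lowers the number of runs of $e$ by at least $cn$, with $c>0$. By \eqref{eq:run}, $\Psi_n\le2^{1-cn}\log(1+n)\to0$.

The set of $\theta$ such that $\liminf_n\Exp[\min(1,\Psi_n)]=0$ is therefore a dense $G_\delta$. Choose an irrational $\theta$ in it. By Fatou's lemma, $\liminf_n\Psi_n=0$ almost surely. For $n\ge m\ge\|z\|$, applying \eqref{eq:run} to the runs of $f_{n-1}\cdots f_m$ gives
$$G_{n,\omega}(z)\le2\Psi_m+\sum_{j\ge k_m}2^{-j}\log(1+i_j).$$
The last term is the tail of an almost surely convergent series. Hence $G_{n,\omega}\to0$ locally uniformly.
\end{proof}

\section{Stiffness}\label{sec:stiff}

In this section $\mu$ is finitely supported and non-elementary. We show that stable manifolds depend on the itinerary, and we deduce Theorem \ref{thm:stiff}.

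\subsection{Stable manifolds}
Let $\nu$ be an ergodic stationary measure. Its support is compact by Theorem \ref{thm:compact}, so Pesin theory applies \cite{LQ}, and
$$\lambda^++\lambda^-=\sum_f\mu(f)\log|\mathrm{Jac}(f)|.$$
If $\nu$ is hyperbolic, then for $\Prob\otimes\nu$-almost every $(\omega,q)$ the stable manifold $W^s(\omega,q)$ is an injectively immersed copy of $\C$ \cite[Section 7]{CD1}. It consists of the points whose orbit under $f^n_\omega$ approaches that of $q$ exponentially fast.

\begin{prop}\label{prop:random}
If $\nu$ is hyperbolic, then $W^s(\omega,q)\ne W^s(\omega',q)$ for $\Prob\otimes\nu$-almost every $(\omega,q)$ and $\Prob$-almost every $\omega'$.
\end{prop}

\begin{proof}
Fix a typical $(\omega,q)$. By Liouville's theorem, $W^s(\omega,q)$ contains a sequence $q_j\to\infty$. The orbit of $q$ stays in the support of $\nu$. So if $W^s(\omega',q)=W^s(\omega,q)$, the orbit $(f^n_{\omega'}(q_j))_n$ is bounded for every $j$. By Theorem \ref{thm:escape}, the probability that this orbit is bounded tends to $0$ as $j\to\infty$.
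\end{proof}

\subsection{Classification}
Roda's theorem \cite[Theorem 1.1.1]{Ro} is stated for compact surfaces. We use it in the form given for $\C^2$ in \cite[Section 5.3]{Ne}; see also \cite[Section 2]{Du}.

\begin{thm}[Roda]\label{thm:roda}
Let $\nu$ be a compactly supported, ergodic, hyperbolic $\mu$-stationary measure with $\lambda^++\lambda^-\ge0$, satisfying the conclusion of Proposition \ref{prop:random}. Then $\nu$ is $\Gamma_\mu$-invariant. Moreover, either $\nu$ satisfies (1) or (2) of Theorem \ref{thm:stiff}, or $\nu$ is absolutely continuous with respect to the volume.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:stiff}]
By ergodic decomposition we may assume that $\nu$ is ergodic. If $\lambda^-\ge0$, then $\nu$ is invariant by the invariance principle \cite{Cr,AV}. Otherwise $\lambda^+\ge-\lambda^->0$, and Theorem \ref{thm:roda} applies by Theorem \ref{thm:compact} and Proposition \ref{prop:random}.

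It remains to rule out the absolutely continuous case. The argument is a standard one, and we include it for completeness. Let $Z$ be the support of $\nu$, a compact invariant set. Parametrize $W^s(\omega,q)$ by a biholomorphism $\psi$ from $\C$, with $\psi(0)=q$ and $\|\psi'(0)\|=1$. Let $\vartheta(\omega,q,r)$ be the proportion of the area of $\{|t|<r\}$ occupied by $\psi^{-1}(Z)$. If $\nu$ is absolutely continuous, so are its stable conditional measures \cite[Chapter III]{LQ}. By Lebesgue's density theorem, $\vartheta(\omega,q,r)\to1$ almost surely as $r\to0$.

In these parametrizations $f^n_\omega$ is linear, with a multiplier of modulus $\kappa_n\to0$, so $\vartheta(\omega,q,r)=\vartheta(F^n(\omega,q),\kappa_nr)$. Egorov's theorem and recurrence give $\vartheta(\omega,q,r)=1$ for all $r$. Hence $W^s(\omega,q)\subset Z$, contradicting Liouville's theorem.
\end{proof}

\section{Invariant domains}\label{sec:domains}

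We prove Theorem \ref{thm:interior} by contradiction. Assume that $K_\Gamma$ has an interior point.

\subsection{A compact group}
Passing to a subgroup can only enlarge $K_\Gamma$. Take a purely loxodromic free subgroup of $\Gamma$, and two non-commuting elements of its derived group. In this way we may assume that $\Gamma$ is free of finite rank at least two, is purely loxodromic, and preserves $dx\wedge dy$. These properties pass to subgroups of finite index, which have the same set $K:=K_\Gamma$.

For $f$ loxodromic, the set $K_f$ of points with bounded two-sided orbit is compact \cite{FM}. Hence $K=\bigcap_{\gamma\in\Gamma}\gamma(K_f)$ is compact, where $f$ is any non-trivial element of $\Gamma$. Let $U$ be a connected component of its interior. Since $\Gamma$ preserves the volume, $U$ has finitely many images, and we may assume that it is invariant.

\begin{lem}\label{lem:su2}
After passing to a subgroup of finite index, the closure $H$ of $\Gamma$ in $\mathrm{Aut}(U)$ is a compact connected Lie group with Lie algebra $\mathfrak h\simeq\mathfrak{su}_2$.
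\end{lem}

\begin{proof}
By Montel's theorem, every sequence in $\Gamma$ has a subsequence along which $\gamma_n$ and $\gamma_n^{-1}$ converge locally uniformly on $U$. The limits have Jacobian $1$, so they are open maps into $\overline U\subset K$. They therefore take their values in $U$, and are inverse to each other. Thus $H$ is compact. By H.~Cartan's theorem \cite[Chapter 9]{Na}, $H$ is a Lie group acting real-analytically on $U$. Replacing $\Gamma$ by its intersection with the identity component, we may assume that $H$ is connected. It is not abelian, since it contains $\Gamma$.

Suppose that $H$ contains a two-dimensional torus. This torus acts faithfully on the connected manifold $U$, so it has a free orbit. The restriction of $dx\wedge dy$ to this orbit is translation invariant and exact, hence zero. The tangent planes of the orbit are then complex lines, and the orbit is a compact complex curve in $\C^2$. This is impossible. So $H$ has rank one, and $\mathfrak h\simeq\mathfrak{su}_2$.
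\end{proof}

\subsection{Elements close to the identity at the boundary}
Let $\mu$ be the uniform measure on a free basis of $\Gamma$ and its inverses.

\begin{lem}\label{lem:zero}
There is $p\in\partial U$ such that $\frac1n\log\|Df^n_\omega(p)\|\to0$ almost surely.
\end{lem}

\begin{proof}
Take $q_j\in U$ converging to a point of $\partial U$, and a vector $v\ne0$. The image of the Haar measure of $H$ under $h\mapsto(h(q_j),[Dh(q_j)v])$ is a $\Gamma$-invariant probability measure on $\overline U\times\mathbb P^1$. As $H$ is compact, the orbits $Hq_j$ leave every compact subset of $U$. Taking a limit, and then an ergodic component, we obtain an ergodic $\Gamma$-invariant measure $\hat\nu$ on $\partial U\times\mathbb P^1$.

By invariance, the function
$$\chi(\gamma):=\int\log\frac{\|D\gamma(q)w\|}{\|w\|}\,d\hat\nu(q,[w])$$
satisfies $\chi(\gamma^{-1})=-\chi(\gamma)$. So its $\mu$-average is zero. By the random ergodic theorem, $\frac1n\log\|Df^n_\omega(q)w\|\to0$ for $\Prob\otimes\hat\nu$-almost every $(\omega,q,[w])$. The Lyapunov exponents of the projection of $\hat\nu$ on $\partial U$ have the form $\pm\lambda$, and by Oseledets' theorem the above limit is one of them. Thus $\lambda=0$, and almost every point $p$ is suitable.
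\end{proof}

\begin{lem}\label{lem:pigeon}
There exist $r>0$ and non-commuting $a,b\in\Gamma$ such that $a^{\pm1}$ and $b^{\pm1}$ move every point of $B(p,r)$ by at most $r/100$.
\end{lem}

\begin{proof}
By Kesten's theorem \cite{Ke}, there is $\beta<1$ with $\mu^{*n}(\gamma)\le\beta^n$ for all $n$ and $\gamma$. Fix $\epsilon>0$ with $\exp(276\epsilon)<1/\beta$. Let $n$ be large and put $t:=\exp(\epsilon n)$. With probability at least $1/2$, we have $\|Df^j_\omega(p)\|\le t$ for all $j\le n$. Let $\mathcal W$ be the set of values of $f^n_\omega$ on this event. It has at least $\beta^{-n}/2$ elements.

Consider $\gamma=f^n_\omega$ with $\omega$ in this event, and put $p_j:=f^j_\omega(p)\in K$. The differentials have determinant $1$, so the differential of $f_{j-1}\cdots f_i$ at $p_i$ and its inverse have norm at most $t^2$. For $z\in B(p,t^{-5})$ and $z_j:=f^j_\omega(z)$, Taylor's formula gives
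$$\|z_j-p_j\|\le t^2\|z-p\|+Ct^2\sum_{i<j}\|z_i-p_i\|^2,$$
as long as $\|z_i-p_i\|\le1$ for $i<j$. Since $n/t\to0$, induction yields $\|z_j-p_j\|\le2t^{-3}$ for all $j\le n$. Thus $\gamma$ maps $B(p,t^{-5})$ into $B(\gamma(p),1)$. In the same way, $\gamma^{-1}$ maps $B(\gamma(p),t^{-5})$ into $B(p,1)$. By Cauchy's estimates, on the concentric balls of half the radius, the first derivatives of $\gamma$ and $\gamma^{-1}$ are $O(t^5)$ and their second derivatives are $O(t^{10})$.

The jets $(\gamma(p),D\gamma(p))$ lie in a ball of radius $O(t)$ in $\mathbb R^{12}$, which is covered by $O(t^{276})$ sets of diameter $t^{-22}$. For $n$ large, one of these sets contains the jets of a subset $\mathcal W'\subset\mathcal W$ with more than $4n+1$ elements. Put $r:=t^{-16}$. For $\gamma,\gamma'\in\mathcal W'$ and $z\in B(p,r)$,
$$\|\gamma(z)-\gamma'(z)\|=O(t^{-22}+t^{10}r^2)=O(t^{-22}),$$
and both points lie within $O(t^{-11})$ of $\gamma(p)$. Applying $\gamma^{-1}$, we get
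$$\|\gamma^{-1}\gamma'(z)-z\|=O(t^{-17})=O(r/t).$$
The same bound holds for the inverse $\gamma'^{-1}\gamma$.

Finally, fix $\gamma\in\mathcal W'$. The elements of $\gamma^{-1}\mathcal W'$ have word length at most $2n$. In a free group, pairwise commuting elements lie in a cyclic subgroup, and a cyclic subgroup has at most $4n+1$ elements of length at most $2n$. So two elements of $\gamma^{-1}\mathcal W'$ do not commute.
\end{proof}

\subsection{Iterated commutators}
Write $[f,g]:=fgf^{-1}g^{-1}$. Define $a_0:=a$, $b_0:=b$, and
$$a_{k+1}:=[a_k,b_k],\qquad b_{k+1}:=[a_k,a_{k+1}].$$
Two non-commuting elements of a free group are a basis of the subgroup they generate, and $[a,b]$ does not commute with $[a,[a,b]]$ in the free group on $a,b$. By induction, $a_k$ and $b_k$ never commute. Put $B:=B(p,r/2)$.

\begin{lem}\label{lem:ghys}
The sequences $a_k$ and $b_k$ converge to the identity uniformly on $B$, and also in $H$.
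\end{lem}

\begin{proof}
We follow \cite{Gh}. Rescale so that $r=1$, and let $|f|_s$ be the supremum of $\|f^{\pm1}(z)-z\|$ on $B(p,s)$. We claim that
$$|f|_s,\,|g|_s\le\eta<s/16\quad\Longrightarrow\quad\big|[f,g]\big|_{s-16\eta}\le\eta/4 .$$
Write $f=\id+\tilde f$ and $g=\id+\tilde g$. For $w\in B(p,s-16\eta)$, put $z:=f^{-1}g^{-1}(w)$. Then
$$[f,g](w)-w=\big(\tilde f(g(z))-\tilde f(z)\big)-\big(\tilde g(f(z))-\tilde g(z)\big).$$
The points $z,f(z),g(z)$ lie in $B(p,s-13\eta)$, where $\|D\tilde f\|,\|D\tilde g\|\le1/13$. So the right-hand side has norm at most $2\eta/13$. The inverse $[g,f]$ is treated in the same way, which proves the claim.

Put $\eta_k:=4^{-k}/100$, $r_0:=1$ and $r_{k+1}:=r_k-32\eta_k$, so that $r_k>1/2$. Two applications of the claim at each step give $|a_k|_{r_k},|b_k|_{r_k}\le\eta_k$. Any cluster value of $a_k$ or $b_k$ in $H$ is the identity on the non-empty open set $B\cap U$, hence on $U$.
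\end{proof}

Identify $\mathfrak h$ with $\mathbb R^3$ equipped with the cross product. For large $k$, write $a_k=\exp u_k$ and $b_k=\exp v_k$ with $u_k,v_k\to0$, and set $s_k:=|u_k|$.

\begin{lem}\label{lem:frame}
The angles between the vectors $u_k$, $v_k$, $u_{k+1}$ tend to $\pi/2$. For large $k$, their norms lie in $[s_k^4,s_k]$, and $s_{k+1}\le s_k/2$.
\end{lem}

\begin{proof}
For unit quaternions $f,g$ we have $[f,g]-1=2(\operatorname{Im}f\times\operatorname{Im}g)f^{-1}g^{-1}$. Hence, for small $u,v\in\mathfrak h$,
$$\log[\exp u,\exp v]=u\times v+O\big((|u|+|v|)\,|u\times v|\big).$$
As $a_k$ and $b_k$ do not commute, $u_k\times v_k\ne0$. So $u_{k+1}$ is non-zero and asymptotically orthogonal to $u_k$ and $v_k$. Next, $v_{k+1}$ is asymptotically orthogonal to $u_{k+1}$, and $|v_{k+1}|\sim s_ks_{k+1}$. It follows that $s_{k+1}\sim s_k|v_k|\sim s_{k-1}s_k^2$. Since $s_k\to0$, the sequence $s_k$ is eventually decreasing, and the stated bounds follow.
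\end{proof}

\subsection{Extension across the boundary}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Each $w\in\mathfrak h$ defines a holomorphic vector field $X_w$ on $U$, which depends $\mathbb R$-linearly on $w$. On compact subsets of $U$,
$$\exp(w)(z)=z+X_w(z)+O(|w|^2).$$
Fix $w$ and write $w=\alpha_ku_k+\beta_kv_k+\alpha'_ku_{k+1}$. By Lemma \ref{lem:frame}, each of the three terms is bounded. Consider the polynomial maps
$$Q_k:=\alpha_k(a_k-\id)+\beta_k(b_k-\id)+\alpha'_k(a_{k+1}-\id).$$
On compact subsets of $U$ we have $Q_k=X_w+O(s_k)$. On $B$, Lemmas \ref{lem:ghys} and \ref{lem:frame} give $Q_k=O(s_k^{-4})$. Since $s_{k+1}\ge s_k^4$, we obtain
$$Q_{k+1}-Q_k=O(s_k)\ \text{ on compact subsets of }U,\qquad Q_{k+1}-Q_k=O(s_k^{-16})\ \text{ on }B.$$

Choose $z_0\in U$ so close to $p$ that $\overline{B(z_0,2\varrho)}\subset B$, where $\varrho:=\operatorname{dist}(z_0,\partial U)$. Choose $\varrho_1<\varrho<\varrho_2$ so close to $\varrho$ that
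$$\vartheta:=\frac{\log(\varrho_2/\varrho_1)}{\log(2\varrho/\varrho_1)}\le\frac1{34}.$$
Hadamard's three circles theorem, on each complex line through $z_0$, gives
$$\sup_{B(z_0,\varrho_2)}\|Q_{k+1}-Q_k\|=O\big(s_k^{1-17\vartheta}\big)=O\big(s_k^{1/2}\big).$$
This is summable. Hence every $X_w$ extends holomorphically from $B(z_0,\varrho)$ to $B(z_0,\varrho_2)$.

Fix $\varrho<\varrho_3<\varrho_2$ and put $B':=B(z_0,\varrho_3)$. For $w$ in a neighborhood of $0$, the time-one map of $X_w$ is a holomorphic map from $B'$ to $B(z_0,\varrho_2)$, and it agrees with $\exp(w)$ near $z_0$. By the identity principle, there is a neighborhood $\mathcal N$ of the identity in $H$ such that every $\gamma\in\Gamma\cap\mathcal N$ maps $B'$ into $B(z_0,\varrho_2)$.

Since $\Gamma$ is dense in the compact group $H$, finitely many translates $\gamma_i\mathcal N$ with $\gamma_i\in\Gamma$ cover $H$. Therefore $\gamma(B')\subset\bigcup_i\gamma_i(B(z_0,\varrho_2))$ for every $\gamma\in\Gamma$, and $B'\subset K$. The ball $B'$ meets the component $U$ of the interior of $K$, so $B'\subset U$. This contradicts $\varrho_3>\operatorname{dist}(z_0,\partial U)$.
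\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:siegel}]
In (1), we may assume that $\Gamma$ is finitely generated. A small ball in linearizing coordinates would be invariant under the generators, hence contained in $K_\Gamma$. In (2), the polynomial hull of a compact invariant set is compact and invariant, so it lies in $K_\Gamma$. By the maximum principle, it contains every bounded component of the complement of the set.
\end{proof}

\begin{thebibliography}{CDMB}

\bibitem[AV]{AV} A. Avila and M. Viana, \emph{Extremal Lyapunov exponents: an invariance principle and applications}, Invent. Math. 181 (2010).

\bibitem[BRH]{BRH} A. Brown and F. Rodriguez Hertz, \emph{Measure rigidity for random dynamics on surfaces and related skew products}, J. Amer. Math. Soc. 30 (2017).

\bibitem[CD1]{CD1} S. Cantat and R. Dujardin, \emph{Random dynamics on real and complex projective surfaces}, J. Reine Angew. Math. 802 (2023).

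\bibitem[CD2]{CD2} S. Cantat and R. Dujardin, \emph{Dynamics of automorphism groups of projective surfaces: classification, examples and outlook}, arXiv:2310.01303.

\bibitem[CDMB]{CDMB} S. Cantat, C. Dupont and F. Martin-Baillon, \emph{Dynamics on Markov surfaces: classification of stationary measures}, preprint (2024).

\bibitem[Cr]{Cr} H. Crauel, \emph{Non-Markovian invariant measures are hyperbolic}, Stochastic Process. Appl. 45 (1993).

\bibitem[DN]{DN} C. Dawson and M. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. 6 (2006).

\bibitem[Du]{Du} R. Dujardin, \emph{Polynomial automorphisms of $\C^2$ with the same equilibrium measure}, arXiv:2610.37600.

\bibitem[EM]{EM} A. Eskin and G. Margulis, \emph{Recurrence properties of random walks on finite volume homogeneous manifolds}, in Random walks and geometry, de Gruyter, 2004.

\bibitem[FJ]{FJ} C. Favre and M. Jonsson, \emph{Dynamical compactifications of $\C^2$}, Ann. of Math. 173 (2011).

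\bibitem[FM]{FM} S. Friedland and J. Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989).

\bibitem[Gh]{Gh} \'E. Ghys, \emph{Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e}, Bol. Soc. Brasil. Mat. 24 (1993).

\bibitem[HKR]{HKR} S. Hurtado, A. Kocsard and F. Rodriguez Hertz, \emph{The Burnside problem for $\mathrm{Diff}_\omega(\mathbb S^2)$}, Duke Math. J. 169 (2020).

\bibitem[Ke]{Ke} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959).

\bibitem[La]{La} S. Lamy, \emph{L'alternative de Tits pour $\mathrm{Aut}[\C^2]$}, J. Algebra 239 (2001).

\bibitem[LQ]{LQ} P.-D. Liu and M. Qian, \emph{Smooth ergodic theory of random dynamical systems}, Lecture Notes in Math. 1606, Springer, 1995.

\bibitem[MT1]{MT1} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018).

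\bibitem[MT2]{MT2} J. Maher and G. Tiozzo, \emph{Random walks, WPD actions, and the Cremona group}, Proc. Lond. Math. Soc. 123 (2021).

\bibitem[Na]{Na} R. Narasimhan, \emph{Several complex variables}, University of Chicago Press, 1971.

\bibitem[Ne1]{Ne} A. Nerri\`ere, \emph{Random dynamics of plane polynomial automorphisms}, arXiv:2605.02459.

\bibitem[Ne2]{Ne2} A. Nerri\`ere, \emph{Random products of birational maps: Equidistribution of preimages of curves}, arXiv:2605.19803.

\bibitem[QS]{QS} A. E. Quintero Santander, \emph{On the holomorphic and random dynamics for some examples of higher rank free groups generated by H\'enon type maps}, arXiv:2602.02324.

\bibitem[RR]{RR} J. Rebelo and R. Roeder, \emph{Dynamics of groups of automorphisms of character varieties and Fatou/Julia decomposition for Painlev\'e 6}, Indiana Univ. Math. J. 73 (2024).

\bibitem[Ro]{Ro} M. Roda, \emph{Classifying hyperbolic ergodic stationary measures on compact complex surfaces with large automorphism groups}, arXiv:2410.18350.

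\bibitem[Se]{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
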